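\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bbE}{\mathbf{E}}
\newcommand{\bbP}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for a card shuffling problem]{A short proof of the central limit theorem for a card shuffling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shuffle $n$ numbered cards, merge each run of consecutive numbers into one card, renumber, and repeat. Let $X_n$ be the number of shuffles that it takes to reach a single card. Chern, Jiu and Simonelli determined the asymptotics of all central moments of $X_n$ and deduced a central limit theorem. We give a short, self-contained proof of both results, with the same error terms, by showing that the $m$-th cumulant of $X_n$ is $(m-1)!\,n+O(\log n)$.
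\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be a uniformly random permutation of $[n]:=\{1,\ldots,n\}$, written as a list. A \emph{block} of $\tau$ is a maximal string of adjacent entries of the form $i,i+1,\ldots,j$. We replace each block by its first entry and renumber the remaining entries in order of size. For instance, $(4,5,6,1,8,7,2,3)$ has the five blocks $(4,5,6)$, $(1)$, $(8)$, $(7)$, $(2,3)$, and it turns into $(3,1,5,4,2)$. The shorter list is shuffled again, and so on. We write $X_n$ for the number of shuffles made until one entry remains, with $X_1=0$, and we put $\mu_n:=\bbE[X_n]$.

The process is due to Rao et al.~\cite{Rao}, who showed that $n\le\mu_n\le n+\sqrt n$ for $n\ge2$, and whose simulations suggested a normal limit law. This law was established by Chern, Jiu and Simonelli \cite{CJS}.

\begin{theorem}[{\cite[Theorem 1.1]{CJS}}]\label{th:clt}
As $n\to+\infty$,
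\[
\frac{X_n-n}{\sqrt n}\stackrel{w}{\longrightarrow}\mathcal N(0,1).
\]
\end{theorem}

They derived it from their main result, which describes every central moment. Below, $(2M-1)!!:=1\cdot3\cdots(2M-1)$ and $(-1)!!:=1$.

\begin{theorem}[{\cite[Theorem 1.2]{CJS}}]\label{th:mom}
For each fixed $m\ge2$,
\[
\bbE\big[(X_n-\mu_n)^m\big]=
\begin{cases}
(2M-1)!!\cdot n^M+O(n^{M-1}\log n), & \text{if $m=2M$},\\
\tfrac23M(2M+1)!!\cdot n^M+O(n^{M-1}\log n), & \text{if $m=2M+1$}.
\end{cases}
\]
\end{theorem}

The proof in \cite{CJS} works with the central moments themselves. It needs a sharp formula for $\mu_n$, checked numerically up to $n=200$, and a family of sums evaluated in terms of Bell numbers. It then treats the variance, the third moment, the even moments and the odd moments separately.

In this note, we work instead with the \emph{cumulants} $\kappa_m(X_n)$, defined by
\[
\log\bbE\big[e^{tX_n}\big]=\sum_{m\ge1}\kappa_m(X_n)\frac{t^m}{m!}.
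\]
They all grow linearly, and one induction handles all of them, the mean included.

\begin{theorem}\label{th:cum}
For each fixed $m\ge1$,
\begin{equation}\label{eq:cum-diff}
\kappa_m(X_{n+1})-\kappa_m(X_n)=(m-1)!+O(n^{-1}),
\end{equation}
and hence, by summation,
\begin{equation}\label{eq:cum}
\kappa_m(X_n)=(m-1)!\,n+O(\log n).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:clt} from Theorem \ref{th:cum}]
By \eqref{eq:cum}, the first cumulant of $(X_n-n)/\sqrt n$ is $O(n^{-1/2}\log n)$, the second tends to $1$, and the $m$-th is $O(n^{1-m/2})$ for $m\ge3$. The limits $0,1,0,0,\ldots$ are the cumulants of $\mathcal N(0,1)$. Moments are polynomials in cumulants, so every moment converges to that of $\mathcal N(0,1)$. This implies weak convergence, because the normal law is determined by its moments \cite[Theorem 30.2]{Bil}.
\end{proof}

The idea behind Theorem \ref{th:cum} is as follows. A shuffle removes roughly a Poisson number $D$ of cards, with mean $1$, and such a variable satisfies $\bbE[(1-t)^D]=e^{-t}$. This suggests dividing $\bbE[e^{tX_n}]$ by $(1-t)^{-n}$, the moment generating function of a gamma law, before taking logarithms. All main terms then cancel at once, and only upper bounds remain to be proved.

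Several ingredients have precedents. Lemma \ref{le:inc} is essentially the case $L=0$ of \cite[Theorem 3.3]{CJS}, and the idea of passing to increments there is taken from that paper; we prove the lemma from scratch. Comparing a moment generating function with an $n$-th power is the point of view of Hwang's quasi-powers theorem \cite{Hwa}, and cumulants were used for absorption times of birth--death chains by Hathcock and Strogatz \cite{HS}. Normal limits for absorption times of decreasing Markov chains were obtained by renewal approximation in \cite{VY,AM}. The criterion in \cite{AM} does not apply here as stated, since it requires strictly positive decrements, and it does not give the error terms of Theorem \ref{th:mom}. Our proofs invoke no result from these papers.

Section \ref{sec:model} records what we need about a single shuffle, and Section \ref{sec:rec} bounds the increments of solutions to a linear recurrence. Theorem \ref{th:cum} is proved in Section \ref{sec:cum}. In Section \ref{sec:mom}, Theorem \ref{th:mom} follows by counting set partitions.

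\subsection*{Convention}
Asymptotic statements refer to $n\to+\infty$. Implied constants may depend on the order of the moment or cumulant in question, but never on $n$.

\section{The model and its binomial moments}\label{sec:model}

Let $Y_n$ be the number of blocks of $\tau$, and put $D_n:=n-Y_n$. Thus $D_n$ counts the $i\in[n-1]$ that are immediately followed by $i+1$ in $\tau$, and $0\le D_n\le n-1$. The next lemma is classical; see \cite[Sections 1 and 2]{DEG}.

\begin{lemma}\label{le:binom}
For $0\le j\le n$,
\begin{equation}\label{eq:binom}
\bbE\binom{D_n}{j}=\frac1{j!}\Big(1-\frac jn\Big).
\end{equation}
Moreover, $\bbP(D_n=0)\to e^{-1}$, and $\bbE[p(D_n)]=O(1)$ for each fixed polynomial $p$.
\end{lemma}

\begin{proof}
Choose $j$ of the $n-1$ pairs $(i,i+1)$. Gluing each chosen pair together leaves $n-j$ strings, so exactly $(n-j)!$ permutations contain all the chosen pairs. The left side of \eqref{eq:binom} is therefore $\binom{n-1}{j}(n-j)!/n!$, which equals the right side. By inclusion--exclusion,
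\[
\bbP(D_n=0)=\sum_{j=0}^n\frac{(-1)^j}{j!}\Big(1-\frac jn\Big)\to e^{-1}.
\]
Finally, $p(x)$ is a linear combination of the polynomials $\binom xj$.
\end{proof}

For $n\ge2$, Bonferroni's inequality gives
\begin{equation}\label{eq:half}
\bbP(D_n\ge1)\ge\bbE[D_n]-\bbE\binom{D_n}{2}=\frac12.
\end{equation}
So $X_n$ is stochastically at most a sum of $n-1$ independent geometric variables with parameter $\frac12$, and $\phi_n(t):=\bbE[e^{tX_n}]$ is analytic for $|t|<\log2$. After the first shuffle, the process starts afresh with $Y_n$ cards. Hence
\begin{equation}\label{eq:phi}
\phi_n(t)=e^t\,\bbE\big[\phi_{Y_n}(t)\big]\qquad(n\ge2).
\end{equation}

\section{Increments for a linear recurrence}\label{sec:rec}

\begin{lemma}\label{le:inc}
Let $\{a_n\}_{n\ge1}$ be a real sequence with $\bbE[a_{Y_n}-a_n]=O(n^{-1})$. Then there is a constant $C$ such that, for all $n\ge1$,
\begin{equation}\label{eq:inc}
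|a_{n+1}-a_n|\le\frac Cn\qquad\text{and}\qquad|a_{Y_n}-a_n|\le\frac{CD_n(D_n+1)}{n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $d_k:=a_{k+1}-a_k$ and, for a given $n\ge3$, put $q_j:=\bbP(D_n\ge j)$. Taking expectations in $a_n-a_{Y_n}=\sum_{j=1}^{D_n}d_{n-j}$, we get
\begin{equation}\label{eq:tail}
q_1d_{n-1}=\bbE[a_n-a_{Y_n}]-\sum_{j=2}^{n-1}q_jd_{n-j}.
\end{equation}
Since $(j-1)(n-j)\ge n-2$ for $2\le j\le n-1$, it follows from \eqref{eq:binom} that
\begin{equation}\label{eq:weights}
\sum_{j=2}^{n-1}\frac{q_j}{n-j}\le\frac1{n-2}\sum_{j=2}^{n-1}(j-1)q_j=\frac1{n-2}\,\bbE\binom{D_n}{2}=\frac1{2n}.
\end{equation}

As $1-e^{-1}>\frac35$, there are $N\ge2$ and $B$ such that $q_1\ge\frac35$ and $|\bbE[a_n-a_{Y_n}]|\le B/n$ for all $n>N$. Choose $C\ge10B$ so large that $|d_k|\le C/k$ for $k<N$. If $n>N$ and this bound holds for all $k\le n-2$, then \eqref{eq:tail} and \eqref{eq:weights} give
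\[
\frac35\,|d_{n-1}|\le\frac Bn+\frac C{2n}\le\frac35\cdot\frac Cn,
\]
so it holds for $k=n-1$ as well. This proves the first inequality in \eqref{eq:inc} by induction. It implies that $|a_{Y_n}-a_n|\le CD_n/Y_n$, and the second inequality follows because $Y_n(D_n+1)\ge Y_n+D_n=n$.
\end{proof}

\section{Cumulants}\label{sec:cum}

\begin{proof}[Proof of Theorem \ref{th:cum}]
Define numbers $a_{m,n}$ by
\[
\phi_n(t)=(1-t)^{-n}\exp\Big(\sum_{m\ge1}a_{m,n}t^m\Big),
\]
so that $m!\,a_{m,n}=\kappa_m(X_n)-(m-1)!\,n$. Write $\Delta_m:=a_{m,Y_n}-a_{m,n}$. By Lemma \ref{le:inc}, the estimate \eqref{eq:cum-diff} follows once we show that
\begin{equation}\label{eq:goal}
\bbE[\Delta_m]=O(n^{-1}).
\end{equation}

Dividing \eqref{eq:phi} by $e^t\phi_n(t)$, we obtain
\begin{equation}\label{eq:key}
e^{-t}=\bbE\Big[(1-t)^{D_n}\exp\big(\Delta_1t+\Delta_2t^2+\cdots\big)\Big].
\end{equation}
The expectation is a finite sum, so we may compare coefficients. The coefficient of $t^m$ inside the brackets has the form
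\[
(-1)^m\binom{D_n}{m}+\Delta_m+R_m,
\]
where $R_m$ is a polynomial in $D_n,\Delta_1,\ldots,\Delta_{m-1}$ whose coefficients depend only on $m$. Every monomial of $R_m$ contains some $\Delta_j$, because the term $1$ of the exponential series contributes only $(-1)^m\binom{D_n}{m}$. For example, $R_1=0$ and $R_2=\frac12\Delta_1^2-D_n\Delta_1$. Thus, for $n>m$, relations \eqref{eq:key} and \eqref{eq:binom} yield
\begin{equation}\label{eq:coef}
\bbE[\Delta_m]=\frac{(-1)^m}{(m-1)!\,n}-\bbE[R_m].
\end{equation}

We now prove \eqref{eq:goal} by induction on $m$. For $m=1$, it is immediate from \eqref{eq:coef}. If it holds for all $j<m$, then Lemma \ref{le:inc} provides constants $C_j$ with
\[
|\Delta_j|\le\frac{C_jD_n(D_n+1)}{n}\qquad(1\le j<m).
\]
Each monomial of $R_m$ contains at least one such factor, so $|R_m|\le p(D_n)/n$ for a polynomial $p$ that does not depend on $n$. By Lemma \ref{le:binom}, $\bbE[R_m]=O(n^{-1})$, and \eqref{eq:coef} gives \eqref{eq:goal}.
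\end{proof}

\section{Proof of Theorem \ref{th:mom}}\label{sec:mom}

Expanding $\bbE[e^{t(X_n-\mu_n)}]=\exp\big(\sum_{j\ge2}\kappa_j(X_n)t^j/j!\big)$ gives the usual formula
\[
\bbE\big[(X_n-\mu_n)^m\big]=\sum_\pi\prod_{S\in\pi}\kappa_{|S|}(X_n),
\]
where $\pi$ runs over the partitions of the set $[m]$ into parts of size at least $2$. By \eqref{eq:cum}, a partition with $r$ parts contributes
\[
c_\pi n^r+O(n^{r-1}\log n),\qquad\text{where }c_\pi:=\prod_{S\in\pi}(|S|-1)!.
\]
Here $r\le M=\lfloor m/2\rfloor$, and the partitions with $r<M$ contribute $O(n^{M-1})$ in total. It remains to add up $c_\pi$ over the partitions with $M$ parts.

If $m=2M$, these are the $(2M-1)!!$ partitions into pairs, each with $c_\pi=1$. If $m=2M+1$, they consist of one triple and $M-1$ pairs, so $c_\pi=2$, and the total is
\[
2\binom{2M+1}{3}(2M-3)!!=\tfrac23M(2M+1)!!.
\]
This proves Theorem \ref{th:mom}. \qed

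\medskip

The two remarks below are not needed for the proofs above.

\begin{remark}
The refinement in \cite[Theorem 5.1]{CJS} also follows. It states that, from $n-1$ to $n$, the error term in Theorem \ref{th:mom} changes by $O(n^{-1})$ if $m=2,3$, and by $O(n^{M-2}\log n)$ if $m\ge4$. For $m=2,3$, the central moment is the cumulant, so this is \eqref{eq:cum-diff}. For $m\ge4$, we change one factor at a time and use \eqref{eq:cum-diff} and \eqref{eq:cum}. The contribution of a partition with $r$ parts then changes by $rc_\pi n^{r-1}+O(n^{r-2}\log n)$. This is $O(n^{M-2})$ if $r<M$, and it equals the change in $c_\pi n^M$ up to $O(n^{M-2}\log n)$ if $r=M$.
\end{remark}

\begin{remark}
Theorem \ref{th:clt} alone can be read off from Section \ref{sec:model}. For real $t$ with $|t|\le\frac1{10}$, put $g_n:=(1-t)^n\phi_n(t)$ and $w_d:=e^t(1-t)^d\,\bbP(D_n=d)$. Then \eqref{eq:phi} becomes
\[
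(1-w_0)g_n=\sum_{d=1}^{n-1}w_dg_{n-d},
\]
and $1-w_0>\frac25$ by \eqref{eq:half}. For every $j\ge0$, the moment $\bbE\binom{D_n}{j}$ differs from $1/j!$ by at most $j/(n\cdot j!)$, so
\[
\Big|\sum_{d\ge0}w_d-1\Big|=e^t\,\big|\bbE[(1-t)^{D_n}]-e^{-t}\big|\le\frac{2|t|}{n}.
\]
Thus $g_n$ is a weighted average of $g_1,\ldots,g_{n-1}$, multiplied by a factor within $5|t|/n$ of $1$. As $g_1=1-t$, induction gives $\log g_n=O(|t|\log n)$, uniformly in $t$. Taking $t=s/\sqrt n$ with $s$ real and fixed, we find that
\[
\log\bbE\big[e^{s(X_n-n)/\sqrt n}\big]=\log g_n-n\log(1-t)-nt\to\frac{s^2}{2}.
\]
Pointwise convergence of moment generating functions on an interval around $0$ implies weak convergence \cite{Cur}, and Theorem \ref{th:clt} follows.
\end{remark}

\end{document}
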